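\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\spnewtheorem{clm}{Claim}{\bfseries}{\rmfamily}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BR}{\textsc{Barrier Resilience}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ins}{in}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}

\title{Hitting separating cycles in unit disk graphs:\\ a PTAS and a lower bound for Barrier Resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hitting separating cycles in unit disk graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Barrier Resilience asks for a cheapest set of disks whose removal lets a curve join two given points. Equivalently, one has to hit the cycles of the disk graph that separate these points. For unit disks, only constant-factor approximations were known in general, and no hardness result. We give a $(1+\varepsilon)$-approximation in time $n^{O(1/\varepsilon^4)}$, for arbitrary weights. We also show that the weighted problem cannot be solved exactly in polynomial time unless $\mathrm{FPT}=\mathrm{W[1]}$.
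\end{abstract}

\section{Introduction}

\paragraph{Context.}
Berthe, Bougeret, Gon\c{c}alves and Raymond~\cite{BBGR24} obtained subexponential FPT algorithms for two cycle-hitting problems in pseudo-disk graphs, \textsc{Feedback Vertex Set} and \textsc{Triangle Hitting}. As in earlier work on disk graphs~\cite{LPSXZ22}, they begin by branching until no large clique is left. This works because a solution spares at most two vertices of a clique. For \textsc{Feedback Vertex Set}, subexponential FPT algorithms have since reached segment graphs~\cite{BBGR25} and all string graphs~\cite{LPSXZ26}.

Much less is known when large cliques may survive, and the main example is \BR. We are given weighted disks and two points $s$ and $t$. We must remove disks of minimum total weight so that some curve from $s$ to $t$ avoids the others. This amounts to hitting the cycles of the intersection graph that separate $s$ from $t$. The problem comes from sensor networks, where the variant in which the curve traverses a strip is solved by a minimum cut~\cite{KLA07}. With two points in the plane, the curve may wind around $s$ and re-enter at no cost a disk that is already removed. A minimum cut charges this disk twice.

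For unit disks, Bereg and Kirkpatrick~\cite{BK09} gave a $3$-approximation. Chan and Kirkpatrick~\cite{CK14} reached the ratio $3/2$ for unit weights when $s$ and $t$ are well separated. Korman, L\"offler, Silveira and Strash~\cite{KLSS18} gave an approximation scheme under the additional assumption of bounded ply, that is, when no point lies in many disks. Arbitrary connected obstacles admit a constant-factor approximation~\cite{KLSS21}. NP-hardness is known for segments~\cite{TK11}, for some fat regions~\cite{KLSS18}, and for a variant in which disks are shrunk rather than removed~\cite{CCV20}. To our knowledge, neither an approximation scheme nor any superpolynomial lower bound was known for unit disks, with or without weights.

\paragraph{Contribution and techniques.}
We provide both. \BR\ for weighted unit disks has a polynomial-time approximation scheme, with no assumption on the ply or on $s$ and $t$ (Theorem~\ref{thm:ptas}). It has no exact polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W[1]}$ (Theorem~\ref{thm:hard}). The lower bound uses weights of $O(\log^2 n)$ bits, and we do not settle the exact complexity of the unweighted problem.

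The scheme rests on the following observation. Only the parity of the solution curve matters, so we may reverse the direction of some of its pieces. If two pieces cross a disk in opposite directions, a linear program of minimum-cut type charges the disk only once. We cut the optimal curve along nested closed curves. Between two consecutive ones, a constant number of reversals makes almost every disk be charged once. The algorithm guesses where the reversals occur.

For the lower bound, we coil a chain of disks into a spiral. The choices made in consecutive turns of the spiral form a planar optimization problem with supermodular terms and one change of sign. We use this change of sign to let $k$ variables interact arbitrarily, at the cost of a factor $2^{O(k)}$ in size.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and topological facts. Section~\ref{sec:alg} describes the scheme and reduces its analysis to one lemma, proved in Section~\ref{sec:lemma}. Section~\ref{sec:hard} contains the lower bound, and Section~\ref{sec:disc} lists open problems.

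\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

An instance is a family $\cS$ of $n$ closed disks of radius one, with rational centers and positive integer weights $\wt(D)$ written in binary. We assume that no disk contains $s$ or $t$, as such a disk must be removed. A subfamily is a \emph{barrier} if its union separates $s$ from $t$. We write $\res(\cS)$ for the least weight of a set $X$ such that $\cS\setminus X$ is not a barrier. A \emph{cell} is a connected component of the plane minus the boundary circles. There are $O(n^2)$ cells. Auxiliary curves are polygonal and in general position.

We draw the intersection graph with straight segments between centers, so each edge lies in the union of its two disks. The winding number of a cycle $C$ around a point $p$ is denoted $\wind(C,p)$. The next fact is standard (see e.g.~\cite{KLSSX22}).

\begin{lemma}\label{lem:odd}
A family is a barrier if and only if its intersection graph has a cycle $C$ with $\wind(C,s)+\wind(C,t)$ odd.
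\end{lemma}
\begin{proof}
Such a cycle separates $s$ from $t$. Conversely, the union of a barrier contains a Jordan curve separating them. Inside the union, this curve can be deformed into a closed walk of the graph. One of the cycles composing the walk has odd parity. \qed
\end{proof}

\subsection{Properties of unit disks}

A \emph{visit} of a curve $P$ to a disk $D$ is a connected component of $P\cap D$. Bereg and Kirkpatrick proved that a Euclidean shortest path among unit disk obstacles visits any other unit disk at most three times. Pushing this path slightly off the obstacles gives the following form.

\begin{theorem}[\cite{BK09}]\label{thm:BK}
If $\cS\setminus X$ is not a barrier, then there is a simple polygonal curve $P$ from $s$ to $t$ that avoids the disks of $\cS\setminus X$, crosses circles transversally, and visits each disk at most three times.
\end{theorem}

The visits can be connected in a planar way, by the empty-circle argument familiar from Delaunay triangulations.

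\begin{lemma}\label{lem:links}
For such a curve $P$ there are pairwise disjoint arcs, called \emph{links}, with the following properties. A link meets $P$ exactly at its two ends, which lie in cells. Each link is owned by a disk of $X$ and lies in its interior. Each disk owns at most two links, and these connect all its visits.
\end{lemma}
\begin{proof}
Let $D^-$ be a slightly smaller disk in the interior of $D$ that still meets every visit to $D$. Split these visits into two nonempty classes, and let $\Delta\subseteq D^-$ be a smallest disk meeting both. The interior of $\Delta$ avoids $P$. Indeed, if it contained a point of one class, we could shrink $\Delta$ towards a point of the other. Among the finitely many points of $P\cap\partial\Delta$, two consecutive ones are in different classes. Take the chord between them. At most two such chords connect all the visits to $D$.

No two chords cross, even if they come from different disks of $X$. Chords of the same circle join consecutive points. For two different circles, the difference of the two power functions is affine, is nonpositive on one chord and nonnegative on the other. If the chords share an interior point, this function vanishes on both. Then all their ends lie on both circles, and the chords coincide. A small perturbation now makes all chords disjoint and moves their ends into cells. \qed
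\end{proof}

We also need the usual form of Menger's theorem on a cylinder.

\begin{lemma}\label{lem:menger}
Let $H$ be a multigraph embedded in the sphere, with $s$ and $t$ in faces, and let $m\ge1$. Either some curve from $s$ to $t$ avoids the edges of $H$ and meets fewer than $m$ vertices, or $H$ has $m$ disjoint cycles that each separate $s$ from $t$.
\end{lemma}
\begin{proof}
The \emph{level} of a face is the least number of vertices met by a curve from $s$ to this face that avoids the edges. Suppose that the face of $t$ has level at least $m$. For $1\le i\le m$, the edges between a face of level less than $i$ and a face of level at least $i$ form a subgraph with even degrees. It separates $s$ from $t$, hence so does one of its cycles. Levels around a vertex differ by at most one, so these $m$ cycles are disjoint. \qed
\end{proof}

\section{Hitting separating cycles in unit disk graphs}\label{sec:alg}

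\begin{theorem}\label{thm:ptas}
For every $\varepsilon\in(0,1)$, \BR\ for weighted unit disks can be approximated within a factor $1+\varepsilon$ in time $n^{O(1/\varepsilon^4)}$ times a polynomial in the input length.
\end{theorem}

\subsection{Charges}

For a set $U$ of cells, let $\cS_U$ be the set of disks that contain no cell of $U$. A \emph{charge} on $U$ is a function $\varphi\colon U\to\mathbb Z$ with sum zero. A \emph{chain} for $\varphi$ is a finite family of oriented curves, all with their ends in cells of $U$, such that $\varphi(f)$ is the number of curves ending in $f$ minus the number starting in $f$.

Fix such a chain. For intersecting $D,D'\in\cS_U$, follow the segment from the center of $D$ to that of $D'$. Let $\lambda(D,D')$ be the number of times it crosses the chain from right to left, minus the number of times from left to right. Along a cycle $C$ of disks of $\cS_U$, the sum of $\lambda$ equals $\sum_f\varphi(f)\wind(C,f)$, up to sign. Let $\lp(U,\varphi)$ be the optimum of the linear program
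\[
\begin{array}{lll}
\text{minimize} & \sum_{D\in\cS_U}\wt(D)\,(u_D-\ell_D)\\[2pt]
\text{subject to} & \ell_D\le u_D & \text{for } D\in\cS_U,\\
 & \ell_D\le u_{D'}+\lambda(D,D')\quad & \text{for intersecting } D,D'\in\cS_U.
\end{array}
\]
Another chain for $\varphi$ gives the same sums along cycles. It therefore changes $\lambda$ by a difference of integer potentials, which only translates the variables. So $\lp(U,\varphi)$ does not depend on the chain.

No curve of the chain ends in a disk $D\in\cS_U$. Hence $D$ has a \emph{height function}, unique up to a constant, which is locally constant off the chain and grows by one when the chain is crossed from right to left. Let $\osc(D)$ be its maximum minus its minimum.

\begin{lemma}\label{lem:lp}
\begin{enumerate}[(a)]
\item In polynomial time we can find $Y\subseteq\cS_U$ with $\wt(Y)\le\lp(U,\varphi)$ such that every cycle $C$ of disks of $\cS_U\setminus Y$ satisfies $\sum_f\varphi(f)\wind(C,f)=0$.
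\item For every chain for $\varphi$, we have $\lp(U,\varphi)\le\sum_{D\in\cS_U}\wt(D)\osc(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The constraints are difference constraints with integer bounds, so we can compute an integral optimum. Let $Y=\{D:\ell_D<u_D\}$. If $D,D'\notin Y$ intersect, their two constraints give $\lambda(D,D')=\ell_D-\ell_{D'}$. Thus $\lambda$ sums to zero along $C$.

(b) Normalize each height function to vanish at the center, and let $\ell_D$ and $u_D$ be its minimum and maximum. If $D$ and $D'$ intersect, the midpoint of their centers lies in both. Its height in $D$ is $\lambda(D,D')$ plus its height in $D'$. So the constraints hold. \qed
\end{proof}

\subsection{The algorithm}

Let
\[
\delta=1/\lceil 28/\varepsilon\rceil,\qquad K=20/\delta,\qquad B=80/\delta^4 .
\]
A \emph{state} is a multiset of at most $K$ cells. A \emph{step} from a state $T$ to a state $T'$ is a pair $(U,\varphi)$ such that:
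\begin{itemize}
\item $U$ is a set of at most $2K+4B$ cells that includes those of $T$ and $T'$;
\item $\varphi$ is a charge on $U$ with $\sum_f|\varphi(f)|\le 2K+8B$; and
\item $\varphi(f)$ has the parity of the total multiplicity of $f$ in $T$ and $T'$.
\end{itemize}
The \emph{price} of the step is $\wt(\cS_T\setminus\cS_U)+\lp(U,\varphi)$. In words, disks containing a cell of $T$ are free, the other disks containing a cell of $U$ are bought, and the rest is left to the linear program. A \emph{tour} is a sequence of steps leading from the state made of the cell of $s$ to the state made of the cell of $t$. Its price is the sum of the prices of its steps.

The following lemma is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:tour}
Some tour has price at most $(1+28\delta)\res(\cS)$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:ptas}]
There are $n^{O(B)}$ states and steps. We find a cheapest tour by a shortest path computation. Let $T_0,\dots,T_r$ be its states and $(U_j,\varphi_j)$ its $j$-th step. Let $X$ be the union, over all $j$, of $\cS_{T_{j-1}}\setminus\cS_{U_j}$ and of the set given by Lemma~\ref{lem:lp}(a). By Lemma~\ref{lem:tour}, $\wt(X)\le(1+\varepsilon)\res(\cS)$.

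No disk contains the cell of $T_0$. By induction on $j$, every disk that contains a cell of $U_j$ belongs to $X$. Hence a cycle $C$ of disks outside $X$ satisfies $\sum_f\varphi_j(f)\wind(C,f)=0$ for every $j$. Add these equations modulo $2$. The intermediate states cancel, and $\wind(C,s)+\wind(C,t)$ is even. By Lemma~\ref{lem:odd}, $\cS\setminus X$ is not a barrier. \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:tour}}\label{sec:lemma}

Fix an optimal solution, a curve $P$ given by Theorem~\ref{thm:BK}, and links given by Lemma~\ref{lem:links}. Give each link the weight of its owner. The links weigh at most $2\res(\cS)$ in total. We work on the sphere.

\subsection{Cutting the curve}

A \emph{fence} is a Jordan curve that separates $s$ from $t$ and crosses $P$ at most $K$ times, always transversally and in a cell. The crossing points are its \emph{tokens}. Its \emph{inside} is the side containing $s$. Let $Z_0$ and $Z_\infty$ be tiny circles around $s$ and $t$. We choose nested fences $Z_0,Z_1,\dots,Z_r=Z_\infty$ as follows.

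Suppose that $Z_{j-1}\ne Z_\infty$ has been chosen. A link is \emph{live} if it lies strictly outside $Z_{j-1}$. If no link is live, set $Z_j=Z_\infty$. Otherwise, consider the fences $Z$ that lie strictly outside $Z_{j-1}$ and are equal to, or strictly inside, $Z_\infty$. Let $\ins(Z)$ be the weight of the live links strictly inside $Z$, and let $\cro(Z)$ be the weight of the live links that meet $Z$. Call $Z$ \emph{cheap} if
\[
\ins(Z)>0\qquad\text{and}\qquad\cro(Z)\le\delta\ins(Z).
\]
The fence $Z_\infty$ is cheap. Let $Z_j$ be a cheap fence with $\ins(Z_j)$ minimum. The number of live links decreases, so the process stops.

Let $A_j$ be the open annulus between $Z_{j-1}$ and $Z_j$, and let $W_j$ be the weight of the links contained in $A_j$. Then $\sum_jW_j\le2\res(\cS)$. The links that meet a fence weigh at most $\delta\sum_jW_j$.

\subsection{Orienting the pieces}

Given a finite set of points of $P\cap A_j$, called \emph{pins}, the \emph{blocks} are the components of $P\cap A_j$ minus the pins. Suppose that each block has been oriented, independently of the direction of $P$. A link contained in $A_j$ is \emph{good} if one of its ends is a pin, or if it is attached to the left side of a block at both ends, or to the right side at both ends.

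\begin{clm}\label{cl:orient}
We can choose at most $4B$ pins, all in cells, and orient the blocks, so that the links contained in $A_j$ that are not good weigh at most $6\delta W_j$.
\end{clm}
\begin{proof}
Write $W=W_j$. If $W=0$ there is nothing to prove. The \emph{load} of a part of $P\cap A_j$ is the total weight of the ends of live links on it, where liveness refers to $Z_{j-1}$. The total load is at most $2(1+\delta)W\le4W$. Scan the components of $P\cap A_j$. Whenever the load accumulated since the last pin exceeds $W/B$, put a pin at the current link end. This uses at most $4B$ pins, and every block has load at most $W/B$. There are at most $K+4B\le5B$ blocks.

Call a block \emph{heavy} if its load is at least $\delta W/B$. The other blocks have total load at most $5\delta W$. Let $H$ be the multigraph whose vertices are the heavy blocks and whose edges are the links contained in $A_j$ with both ends on heavy blocks. To embed $H$, trim each heavy block to a compact arc containing its link ends, and contract this arc. We apply Lemma~\ref{lem:menger} with $m=\delta B$.

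\emph{Case 1: $H$ has $\delta B$ disjoint cycles separating $s$ from $t$.} These cycles are nested. Among the $\delta B/2$ outermost ones, some cycle has at most $10/\delta$ blocks. It traces a Jordan curve $J\subseteq A_j$, made of links and of one subarc of each of its blocks. Push $J$ slightly towards the side of $s$, and call the result $Z$.

The curve $P$ leaves $J$ only at the two ends of each subarc. So $Z$ crosses $P$ at most $20/\delta=K$ times, and it is a fence. Every link that meets $Z$ has an end on a block of the cycle. Hence
\[
\cro(Z)\le\frac{10}{\delta}\cdot\frac WB=\frac{\delta^3W}{8}.
\]
The $\delta B/2$ innermost cycles contain at least $\delta B/2$ heavy blocks. Their link ends lie inside $Z$ and weigh at least $\delta^2W/2$. A link has two ends, so $\ins(Z)+\cro(Z)\ge\delta^2W/4$. It follows that $\ins(Z)\ge\delta^2W/8$, and $Z$ is cheap. But the links of $J$ lie inside $Z_j$ and outside $Z$, so $\ins(Z)<\ins(Z_j)$. This contradicts the choice of $Z_j$.

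\emph{Case 2: some curve $N$ from $s$ to $t$ avoids the edges of $H$ and meets fewer than $\delta B$ vertices.} Discard the blocks of these vertices and the blocks that are not heavy. The discarded blocks have total load at most $6\delta W$. Color the complement of the closed curve $P\cup N$ black and white, so that the color changes at each crossing. A remaining block, once trimmed, avoids $N$, so it has black on one side and white on the other. Orient it with black on its left. Orient the discarded blocks arbitrarily.

A link of $A_j$ between remaining blocks avoids $N$, and its interior avoids $P$. It is therefore monochromatic, hence good. Every link of $A_j$ that is not good thus has an end on a discarded block. \qed
\end{proof}

\subsection{Price of the tour}

Let $T_j$ be the multiset of cells of the tokens of $Z_j$. Let $U_j$ consist of the cells of $T_{j-1}$, of $T_j$, and of the pins of $A_j$. The oriented blocks of $A_j$ form a chain for some charge $\varphi_j$ on $U_j$. A token contributes $\pm1$ to this charge, and a pin contributes $0$ or $\pm2$. Thus $(U_j,\varphi_j)$ is a step from $T_{j-1}$ to $T_j$, and these steps form a tour.

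By Lemma~\ref{lem:lp}(b), step $j$ has price at most $\sum_D\wt(D)c_j(D)$, where
\[
c_j(D)=\begin{cases}
0&\text{if $D$ contains a token of $Z_{j-1}$,}\\
1&\text{otherwise, if $D$ contains a token of $Z_j$ or a pin of $A_j$,}\\
\osc(D)&\text{otherwise,}
\end{cases}
\]
and $\osc$ refers to the blocks of $A_j$. Disks that avoid $P$ have $c_j(D)=0$ for all $j$. Call a link \emph{bad} if it meets a fence, or if it lies in an annulus and is not good there. The bad links weigh at most $7\delta\sum_jW_j\le14\delta\res(\cS)$.

\begin{clm}\label{cl:charge}
Every disk $D$ satisfies $\sum_jc_j(D)\le3$. If $D$ owns no bad link, then $\sum_jc_j(D)\le1$.
\end{clm}
\begin{proof}
Suppose that $c_j(D)>0$. Then $D$ meets $P\cap A_j$ and contains no token of $Z_{j-1}$. So a visit to $D$ that meets $A_j$ does not meet any earlier annulus. Moreover, $c_j(D)$ is at most the number of these visits. Each of the at most three visits is thus counted for at most one $j$, which proves the first bound.

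Now assume that $D$ owns no bad link. Suppose that $c_j(D)$ and $c_{j'}(D)$ are both positive, with $j<j'$. Then $D$ has visits on both sides of $Z_{j'-1}$, and no visit crosses it. So a link of $D$ meets this fence, a contradiction.

It remains to show that $c_j(D)\le1$ when $D$ contains no token of $Z_{j-1}$ or $Z_j$, and no pin of $A_j$. If $D$ meets $P\cap A_j$, then all its visits and links lie in $A_j$, and each visit lies within one block. The height function of $D$ takes some value $h_V$ on the right of a visit $V$, and $h_V+1$ on its left. A link of $D$ does not cross $P$. Being good, it joins two left sides or two right sides. So $h_V$ is the same for all visits. Every component of $D\setminus P$ borders a visit, hence $\osc(D)=1$. \qed
\end{proof}

The disks that own a bad link weigh at most $14\delta\res(\cS)$. By Claim~\ref{cl:charge}, the tour has price at most $\res(\cS)+2\cdot14\delta\res(\cS)$. This proves Lemma~\ref{lem:tour}. \qed

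\section{A lower bound for exact algorithms}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, \BR\ for weighted unit disks has no polynomial-time algorithm, even for weights of $O(\log^2n)$ bits. Moreover, an algorithm running in time $n^{o(\log n)}$ on these instances would solve \textsc{Independent Set} on $m$-vertex graphs in time $2^{o(m)}$.
\end{theorem}

The second statement is a lower bound under the Exponential Time Hypothesis. Refutations of this hypothesis have recently been claimed (see~\cite{KPSXZ26}), and the first statement does not rely on it.

Let $q\ge1$ and $I=\{-q,\dots,q\}$. A \emph{pairwise function} on $I^k$ is a sum $F(a)=\sum_{i\le j}F_{ij}(a_i,a_j)$ of integer tables. For a function given as a sum of terms, $\|\cdot\|$ denotes one plus the sum of the maximum absolute values of the terms.

\begin{lemma}\label{lem:red}
Given a pairwise function $F$ on $I^k$, we can compute, in time polynomial in $2^k$, $q$ and $\log\|F\|$, an instance $\cS$ and an integer $c$ with $\res(\cS)=c-\max F$. The instance has between $\max(2^k,q)$ and $2^{O(k)}q^{O(1)}$ disks. Its weights have $O(k^2+k\log q+\log\|F\|)$ bits.
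\end{lemma}

\begin{proof}[of Theorem~\ref{thm:hard}]
Given a graph with vertex set $\{1,\dots,q\}$, let $F(a)$ count the pairs $i<j$ such that $a_ia_j$ is an edge. Then $\max F=\binom k2$ if and only if the graph has a $k$-clique. A polynomial-time algorithm for \BR\ would thus solve the W[1]-hard problem \textsc{Clique} in time $2^{O(k)}q^{O(1)}$.

Given an $m$-vertex graph, split its vertices into $k=\lceil\sqrt m\,\rceil$ groups of size at most $k$. Let $q=2^k$, and let $a_i$ encode a subset of the $i$-th group. Let $F$ be the number of chosen vertices minus the number of edges between them. Then $\max F$ is the independence number, and $n=2^{O(\sqrt m)}$. \qed
\end{proof}

We prove Lemma~\ref{lem:red} in three stages. A function $f(a,b)$ on two integer intervals is \emph{supermodular} if $f(a+1,b)-f(a,b)$ is nondecreasing in $b$. Examples are $ab$, $-|a-b|$, and all functions of one argument. Supermodularity is preserved by sums, by swapping the arguments, by negating both arguments, and by applying a nondecreasing map to an argument.

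\subsection{From pairwise functions to bands}

A \emph{band} is a cyclic sequence of $M\ge3$ nonempty \emph{words} $W_0,\dots,W_{M-1}$, which are disjoint sequences of variables ranging over $I$. It has two kinds of constraints.
\begin{itemize}
\item A \emph{tie} requires two consecutive variables of a word to be equal.
\item The \emph{wires} between $W_j$ and $W_{j+1}$ form an order-preserving matching. A wire requires its ends to be equal. The exception is the \emph{seam} between $W_{M-1}$ and $W_0$, where a wire requires its ends to be opposite.
\end{itemize}
An assignment is \emph{consistent} if it meets all constraints. An \emph{objective} is a sum of integer terms of three kinds: a function of one variable, a supermodular function of two consecutive variables of a word, or a \emph{tunnel} $\kappa\,\tau(x,r,y)$ on three consecutive variables. Here $\kappa\in\mathbb N$ and
\[
\tau(x,r,y)=2r(x+y)-|x-y|.
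\]
A band with objective $\Phi$ and distinguished variables $z_1,\dots,z_k$ \emph{encodes} $F$ if, for every $a\in I^k$, $F(a)$ is the maximum of $\Phi$ over the consistent assignments with $(z_1,\dots,z_k)=a$.

\begin{clm}\label{cl:apex}
Suppose that a band with $N$ variables and objective $\Phi$ encodes $F$. Let $G(a,b)=G_0(b)+\sum_{i=1}^kG_i(a_i,b)$, for arbitrary integer tables. Then $F(a)+G(a,b)$ is encoded by a band with between $2N$ and $42N$ variables, whose objective $\Phi'$ satisfies $\|\Phi'\|=O(Nq^2)(\|\Phi\|+\|F\|+\|G\|)$.
\end{clm}
\begin{proof}
We may assume that $M$ is odd, at the cost of doubling $N$. Indeed, we can insert after $W_0$ a copy of it, wired to $W_0$ variable by variable, which takes over the wires to $W_1$.

\emph{The words.} Fix $j$. Arrange the variables of $W_j$ and $W_{j+1}$ in slots $1,\dots,\ell$, respecting both orders, so that each slot holds either a wired pair or one unwired variable. Let $x_i$ and $y_i$ stand for the variables of $W_j$ and $W_{j+1}$ in slot $i$, when they exist. With new symbols $\top,\bot,r_1,\dots,r_\ell$, form the word
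\[
W_j^2=\top\ (x_1\,r_1\,y_1)\ (y_2\,r_2\,x_2)\ (x_3\,r_3\,y_3)\ (y_4\,r_4\,x_4)\ \cdots\ \bot .
\]
Obtain $W_j^1$ from it by erasing the $y_i$, and $W_j^3$ by erasing the $x_i$. Let $W_j^0=\top\,x_1x_2\cdots\bot$, and identify its $x_i$ with the variables of $W_j$. \emph{Group} $j$ is the sequence $W^0_j,W^1_j,W^2_j,W^3_j$, where each occurrence of a symbol is a separate variable. The new band is the concatenation of the groups, with its seam after $W^3_{M-1}$. It has at most $21N$ variables.

\emph{The constraints.} The old wires are dropped and the old ties are kept. We add the following.
\begin{itemize}
\item Within a group, wire equal symbols of consecutive words.
\item Between $W_j^3$ and $W_{j+1}^0$, wire each $y_i$ to the variable it stands for. Wire $\top$ to $\top$ unless $j=M-1$, and $\bot$ to $\bot$ unless $j=0$.
\item Tie $r_i$ to $r_{i+1}$. They are consecutive in $W_j^1$ for odd $i$, and in $W_j^3$ for even $i$.
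\item If $j$ is even, tie $\top$ to $r_1$ in $W_j^3$.
\item If $j$ is odd or zero, tie $r_\ell$ to $\bot$. They are consecutive in $W_j^1$ for odd $\ell$, and in $W_j^3$ for even $\ell$.
\end{itemize}
In a consistent assignment, all copies of $\top$ have the same value $b$. One of them is the new distinguished variable. In group $0$, the $r_i$ and $\bot$ also equal $b$. Through the seam, $\bot$ equals $-b$ in all other groups. So the $r_i$ of group $j$ equal $(-1)^jb$. Consistent assignments therefore correspond to pairs $(\sigma,b)$, where $\sigma$ is any assignment of the old variables that respects the old ties.

An old variable $v\in W_j$ has a copy next to some $r_i$ in $W_j^2$, and the product of the two is $(-1)^jb\,\sigma(v)$. It also has a copy next to some $r_i$ in $W_{j-1}^2$, and there the product is $-(-1)^jb\,\sigma(v)$. This holds for $j=0$ too, because $M$ is odd and the seam negates $v$. So \emph{the two products of each old variable cancel}.

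\emph{The objective.} Keep $\Phi$ on the words $W_j^0$. Let $\kappa=\|\Phi\|+\|F\|$. In $W_j^2$, add the tunnel $\kappa\,\tau(x_i,r_i,y_i)$ for each slot holding a wired pair. For each other slot, add $2\kappa$ times the product of its variable with $r_i$. By cancellation, these new terms sum to $-\kappa\sum|x_i-y_i|$, taken over the old wires. This is zero if $\sigma$ is consistent, and at most $-\kappa$ otherwise.

Finally, add $G_0(\top)$ once. For each $z_i$, say $z_i\in W_j$, add $G_i(x,(-1)^jr)+4\|G\|\,xr$ on its copy $x$ in $W_j^2$ and the adjacent letter $r$. Also add $4\|G\|\,yr'$ on its copy $y$ in $W_{j-1}^2$ and the adjacent letter $r'$. Both terms are supermodular, and the products cancel again.

Write $a$ for the values of $z_1,\dots,z_k$ under $\sigma$. If $\sigma$ is consistent, then $\Phi'=\Phi(\sigma)+G(a,b)$. Otherwise, $\Phi'\le\|\Phi\|-\kappa+G(a,b)\le F(a)+G(a,b)$. Hence the new band encodes $F+G$. The bound on $\|\Phi'\|$ follows from the list of terms. \qed
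\end{proof}

For $k=1$, three words of one variable each, with no constraint, encode $F$. Applying Claim~\ref{cl:apex} $k-1$ times, we encode any pairwise function $F$ on $I^k$ by a band with $N$ variables, where $2^k\le N\le42^k$ and $\log\|\Phi\|=O(k^2+k\log q+\log\|F\|)$.

\subsection{From bands to helices}

Let $Q=2q^2+2q$ and $E=\{-Q,\dots,Q\}$. A \emph{helix} of width $w$ and height $h$ is a function of $x_0,\dots,x_{hw-1}\in E$ of the form
\[
\Psi=\sum_mf_m(x_m,x_{m+1})+\sum_mg_m(-x_m,x_{m+w}),
\]
where all $f_m$ and $g_m$ are integer and supermodular.

\begin{clm}\label{cl:helix}
Given a band with $N$ variables and objective $\Phi$, and any $w\ge4N^2$, we can compute a helix of width $w$ and height $h=N+1$ whose maximum is the maximum of $\Phi$ over consistent assignments.
\end{clm}
\begin{proof}
Consider a grid with rows $0,\dots,h-1$ and columns $0,\dots,w-1$, and a variable in $E$ at each node. Add a \emph{seam edge} from the last node of each row to the first node of the next row. Put the words in order on distinct columns, with $W_0$ in column $0$, and let each word $W_j$ occupy rows $1,\dots,|W_j|$.

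Route the wires as disjoint paths, with $2N$ columns between consecutive words. To do so, first move the wires one per column to the topmost rows, from first to last. Then move them down to their target rows, from last to first. Wires of the seam are led to the row preceding their target, run straight to the last column, and end with a seam edge.

Each $\xi\in E$ is uniquely $(2q+1)\hi(\xi)+\lo(\xi)$ with $\hi(\xi),\lo(\xi)\in I$, and $\hi$ is nondecreasing. Apply the terms of $\Phi$ to the values of $\hi$. Let $\Lambda=2\|\Phi\|$. For each tie and each edge of a routed wire, with values $\xi$ and $\xi'$, add $-\Lambda|\hi(\xi)-\hi(\xi')|$. On a seam edge, add $-\Lambda|\hi(\xi)+\hi(\xi')|$ instead. An assignment that pays one of these penalties is worse than any consistent one.

It remains to remove the tunnels. Merge those with the same middle variable, and define
\[
\theta(a,\xi)=2a\hi(\xi)-|a-\lo(\xi)|.
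\]
The difference $\theta(a+1,\xi)-\theta(a,\xi)$ is $2\hi(\xi)+1$ if $\lo(\xi)>a$, and $2\hi(\xi)-1$ otherwise. It is nondecreasing in $\xi$, so $\theta$ is supermodular. The maximum of $\theta(a,\xi)+\theta(a',\xi)$ over $\lo(\xi)$ is $\tau(a,\hi(\xi),a')$. No other term uses $\lo(\xi)$, so each tunnel can be replaced by two terms on vertical edges.

All terms are now supermodular on grid edges, or supermodular after negating one argument on seam edges. Let $x_{iw+j}$ be $(-1)^i$ times the value in row $i$ and column $j$. Horizontal and seam edges become terms $f_m$, and vertical edges become terms $g_m$. \qed
\end{proof}

\subsection{From helices to disks}

Let $c_0>0$ be a sufficiently small absolute constant, let $\gamma=c_0/Q$, and let $\eta=\gamma/(8Q)$. We use Claim~\ref{cl:helix} with the least odd $w\ge\max(4N^2,h/(c_0\gamma))$.

\paragraph{Items.}
Write $[\cdot]$ for the indicator of a condition. As is classical for Monge matrices (see~\cite{BKR96}), a supermodular function $f(a,b)$ is a function of $a$, plus a function of $b$, plus a nonnegative combination of products $[a\ge\alpha][b\ge\beta]$. The coefficients are its mixed differences. A function of $a$ is a constant plus a nonnegative combination of terms $[a\ge\alpha]$ and $[a\le\alpha]$. For odd $m$, we apply this to $f_m$ after negating both arguments. So $\Psi$ is a constant $\Psi_0$ plus a combination, with positive integer weights, of \emph{items} of the forms
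\[
[x_m\ge\alpha][x_{m+1}\ge\beta]\ \ (m\text{ even}),\qquad
[x_m\le\alpha][x_{m+1}\le\beta]\ \ (m\text{ odd}),\qquad
[x_m\le\alpha][x_{m+w}\ge\beta],
\]
with $\alpha,\beta\in E$. An item with only one condition is brought to the first or second form by adding a vacuous condition, possibly on a dummy variable.

Two items \emph{conflict} if one requires $x_m\ge\alpha$ and the other requires $x_m\le\alpha'$, with $\alpha>\alpha'$. A set of items can be satisfied simultaneously if and only if it has no conflict. Hence $\max\Psi-\Psi_0$ is the maximum weight of a conflict-free set of items.

\paragraph{The spiral.}
Let $\nu=w/2$, $a=\frac{20}{13}(1+\gamma)$ and $b=\frac{24}{13}(1+\gamma)$. For each integer $i$ with $|i|\le(h+2)w$, \emph{site} $i$ is the point with polar angle $2\pi i/\nu$ and radius $a\nu/(2\pi)+bi/\nu$. Let $s$ be the origin, and let $t$ be a point far outside the spiral. \emph{Gate} $m$ joins its \emph{inner} site $\lfloor m/2\rfloor$ to its \emph{outer} site $\lfloor(m+w)/2\rfloor$.

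Consider sites $i$ and $i'$, and write $i'-i=j\nu+u$ with $j\in\mathbb Z$ and $|u|\le\nu/2$. If $|j|\ge2$ or $|u|\ge2$, they are at distance more than $2.5$. Otherwise, in the tangential and radial frame at site $i$, the vector from $i$ to $i'$ is $(au,bj)+O(h/w)$. As $w$ is odd, $u$ is an integer for $j=0$ and a half-integer for $j=\pm1$. This gives three facts.
\begin{itemize}
\item Consecutive sites are at distance less than $1.6$.
\item The gates at site $i$ are $2i$, $2i+1$, $2i-w$ and $2i+1-w$. Up to $O(h/w)$, their vectors are $(-\frac a2,b)$, $(\frac a2,b)$, $(-\frac a2,-b)$ and $(\frac a2,-b)$. So gate $m$ has length $2+2\gamma_m$ with $0.9\gamma\le\gamma_m\le1.1\gamma$.
\item All other pairs of distinct sites are at distance more than $2.5$.
\end{itemize}

\paragraph{The disks.}
Let $\Omega$ be the total weight of the items. Center a unit disk of weight $\Omega+1$, called a \emph{core}, at every site.

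A lower bound on $x_m$ belongs to the inner site of gate $m$, and an upper bound to its outer site. For each of the three forms, both conditions of an item belong to the same site. They also concern exactly one gate from each of the nearly opposite pairs $\{2i,2i+1-w\}$ and $\{2i+1,2i-w\}$. Represent the item by a unit disk of the same weight, centered at its site plus a vector $v$ defined by one equation per condition. If $e$ is the unit vector pointing from the site along gate $m$, the equation is
\[
\langle v,e\rangle=\gamma_m+\eta\alpha\quad\text{for }x_m\ge\alpha,
\qquad
\langle v,e\rangle=\gamma_m-\eta(\alpha+\tfrac12)\quad\text{for }x_m\le\alpha.
\]
The right-hand sides lie within $\gamma/4$ of $\gamma_m$, and the two directions are far from parallel. So $|v|=O(\gamma)$, and $\langle v,e\rangle<0$ for the other two gates of the site.

\begin{clm}\label{cl:disks}
Disks at equal or consecutive sites intersect. Two other disks intersect if and only if they represent conflicting items.
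\end{clm}
\begin{proof}
By the three facts above, we only have to consider disks at the two ends of a gate $m$. The vector between their centers has a component $O(\gamma)$ orthogonal to the gate. Suppose that the disks carry conditions $x_m\ge\alpha$ and $x_m\le\alpha'$. Then the component along the gate is $2+\eta(\alpha'-\alpha+\frac12)$. The distance exceeds this by $O(\gamma^2)$, which is less than $\eta/4$ for small $c_0$. So the disks intersect exactly when $\alpha>\alpha'$.

Otherwise, one of the disks is not displaced towards the other. The component along the gate is then at least $2+\gamma_m-\gamma/4>2+\gamma/2$. \qed
\end{proof}

All these comparisons have slack at least $\eta/4$, so the centers can be rounded to rationals of $O(\log(wQ))$ bits.

Consider a subfamily that contains all the cores. If it has no two conflicting items, then all edges of its intersection graph join equal or consecutive sites. No cycle then winds around $s$ or $t$, and it is not a barrier by Lemma~\ref{lem:odd}. If two of its items conflict at a gate, then they form a cycle with the cores between the two ends of this gate. This cycle winds once around $s$ and not around $t$, so the subfamily is a barrier.

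Removing all items costs $\Omega$, so an optimal solution removes no core. Therefore
\[
\res(\cS)=\Omega-(\max\Psi-\Psi_0)=\Omega+\Psi_0-\max F .
\]
There are at least $w\ge\max(2^k,q)$ disks, and at most $O(hwQ^2)=2^{O(k)}q^{O(1)}$. The weights are at most $\|\Phi\|\cdot2^{O(k)}q^{O(1)}$, and every stage takes polynomial time. This proves Lemma~\ref{lem:red}. \qed

\section{Discussion}\label{sec:disc}

For weighted unit disks, \BR\ can be approximated arbitrarily well in polynomial time, but it cannot be solved exactly in polynomial time unless $\mathrm{FPT}=\mathrm{W[1]}$. The lower bound carries over to disks and pseudo-disks. Three questions remain.

First, is the unweighted problem polynomial? Each application of Claim~\ref{cl:apex} multiplies the weights by at least $q$, so replacing a weighted disk by copies destroys our reduction. Second, is the weighted problem NP-hard, or can it be solved in quasi-polynomial time? Third, does Theorem~\ref{thm:ptas} extend to arbitrary disks or pseudo-disks? The obstacle is Theorem~\ref{thm:BK}, since an optimal curve may have to visit a large disk many times.

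\begin{thebibliography}{99}

\bibitem{BK09} S.~Bereg and D.~Kirkpatrick. Approximating barrier resilience in wireless sensor networks. ALGOSENSORS 2009.

\bibitem{BBGR24} G.~Berthe, M.~Bougeret, D.~Gon\c{c}alves and J.-F.~Raymond. Feedback Vertex Set for pseudo-disk graphs in subexponential FPT time. arXiv:2410.23878, 2024.

\bibitem{BBGR25} G.~Berthe, M.~Bougeret, D.~Gon\c{c}alves and J.-F.~Raymond. Pushing the frontiers of subexponential FPT time for Feedback Vertex Set. ICALP 2025, arXiv:2504.17708.

\bibitem{BKR96} R.~E. Burkard, B.~Klinz and R.~Rudolf. Perspectives of Monge properties in optimization. \emph{Discrete Applied Mathematics} 70, 1996.

\bibitem{CCV20} S.~Cabello and \'E.~Colin de Verdi\`ere. Hardness of minimum barrier shrinkage and minimum installation path. \emph{Theoretical Computer Science} 835, 2020.

\bibitem{CK14} D.~Y.~C. Chan and D.~Kirkpatrick. Multi-path algorithms for minimum-colour path problems with applications to approximating barrier resilience. \emph{Theoretical Computer Science} 553, 2014.

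\bibitem{KLSS18} M.~Korman, M.~L\"offler, R.~I. Silveira and D.~Strash. On the complexity of barrier resilience for fat regions and bounded ply. \emph{Computational Geometry} 72, 2018.

\bibitem{KLSS21} N.~Kumar, D.~Lokshtanov, S.~Saurabh and S.~Suri. A constant factor approximation for navigating through connected obstacles in the plane. SODA 2021.

\bibitem{KLSSX22} N.~Kumar, D.~Lokshtanov, S.~Saurabh, S.~Suri and J.~Xue. Point separation and obstacle removal by finding and hitting odd cycles. SoCG 2022.

\bibitem{KLA07} S.~Kumar, T.~H. Lai and A.~Arora. Barrier coverage with wireless sensors. \emph{Wireless Networks} 13, 2007.

\bibitem{KPSXZ26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{LPSXZ22} D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. Subexponential parameterized algorithms on disk graphs. SODA 2022.

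\bibitem{LPSXZ26} D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. Vertex deletion on $H$-induced-minor-free graphs: Subexponential FPT algorithms and approximation schemes. arXiv:2611.09071, 2026.

\bibitem{TK11} K.-C.~R. Tseng and D.~Kirkpatrick. On barrier resilience of sensor networks. ALGOSENSORS 2011.

\end{thebibliography}

\end{document}
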